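\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{The proportion of periodic points with real and simple spectrum for diffeomorphisms in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
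\maketitle

\begin{abstract}
We determine all possible asymptotics of the proportion of periodic points with real and simple spectrum in a basic piece of a $C^r$ diffeomorphism, $r>1$. Either this proportion tends to zero, or it tends to $1/m$ along the multiples of an integer $\ell$ and to zero along the other periods, where $\ell m$ is the order of a group of permutations of the stable and of the unstable eigendirections. No genericity, domination or bunching is assumed, and every case occurs. For a $C^r$-open and dense set of diffeomorphisms the proportion tends to one. Both statements fail for $r=1$, and in that case we compute the generic upper and lower limits.
\end{abstract}

\section{Introduction}

A periodic point whose eigenvalues are real and have distinct absolute values carries a canonical system of invariant lines. Many arguments in bifurcation theory and in the theory of Lyapunov exponents start from such a point, so it is useful to know when these points exist and how common they are.

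In \cite{PV}, Palis and Viana used periodic points with a single weakest contracting and a single weakest expanding eigenvalue to unfold tangencies in high dimension. In \cite{BV}, Bonatti and Viana obtained periodic points with real and simple spectrum by perturbing fiber bunched cocycles. Bessa, Rocha and Varandas \cite{BRV} showed that such points are dense in the basic pieces of $C^r$-generic diffeomorphisms of $3$-manifolds.

Bezerra and Moreira \cite{BM} removed the restriction on the dimension. Near a diffeomorphism with a transverse homoclinic intersection, they found a $C^1$-open and $C^r$-dense set of diffeomorphisms having a periodic point with real and simple spectrum. They deduced that these points are generically dense in basic pieces. Their points follow a single homoclinic loop, and form a negligible part of all periodic points.

Larger families come from results on Lyapunov exponents. Avila, Crovisier and Wilkinson \cite{ACW} obtain, after a $C^1$ perturbation, subhorseshoes of almost full entropy with a dominated splitting into lines. In higher regularity, and under bunching conditions, simplicity of the Lyapunov spectrum is typical for cocycles \cite{BV,BPVL} and for some partially hyperbolic diffeomorphisms \cite{MOP}. Without bunching, Viana \cite{Vi} proved that typical H\"older cocycles have at least two distinct exponents.

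In this work we count the periodic points with real and simple spectrum for \emph{every} $C^r$ diffeomorphism, $r>1$, without perturbing it. Their proportion obeys a law of Chebotarev type, which allows only finitely many behaviours in each dimension. For a $C^r$-open and dense set of diffeomorphisms the proportion tends to one, so that the property found in \cite{BM} at one periodic point holds at almost all of them. We also show that the hypothesis $r>1$ cannot be dropped.

Several ideas are borrowed. Holonomies on blocks of regular points, and the obstruction given by homoclinic loops, come from \cite{Vi,BV}. We use them inside each Oseledets space, together with the invariance principle of Ledrappier \cite{Le}. Shadowing in Lyapunov coordinates is used as in Kalinin \cite{Ka}, and Butler \cite{Bu} transferred measurable invariant structures to periodic orbits without assuming bunching. Counting closed orbits by mixing goes back to Margulis. The Chebotarev theorem for a given finite covering of a hyperbolic system is due to Parry and Pollicott \cite{PP}; here the covering has to be found, and it is only measurable.

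The paper is organized as follows. Section \ref{s.results} contains the statements. In Section \ref{s.not} we fix notation and construct holonomies. In Section \ref{s.red} we reduce the problem to a statement about linear cocycles, Proposition \ref{p.main}. The theorems are derived in Section \ref{s.proofs}, and the proposition is proved in Section \ref{s.prop}.

\section{Preliminary definitions and results}\label{s.results}

Let $M$ be a closed smooth manifold of dimension $d\geq3$. We write $\diff^r(M)$ for the space of $C^r$ diffeomorphisms, $1\le r\le\infty$, with non-integer $r$ understood in the H\"older sense. A matrix has \emph{real and simple spectrum} if its $d$ eigenvalues are real and have distinct absolute values. This holds for a matrix if and only if it holds for one of its positive powers. A periodic point is \emph{simple} if the derivative at the period has real and simple spectrum.

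A \emph{basic piece} of $f$ is an infinite, transitive, locally maximal hyperbolic set $\Lambda$. Let $d_s$ and $d_u$ be its stable and unstable dimensions. The set $\Lambda$ is a disjoint union of $\tau\geq1$ compact sets, cyclically permuted by $f$, on each of which $f^\tau$ is topologically mixing. For large $n$ we put
\[
\per_n(f,\Lambda)=\fix(f^{\tau n}|_\Lambda),\qquad
s_n(f,\Lambda)=\frac{\#\{x\in\per_n(f,\Lambda);\ x\text{ is simple}\}}{\#\per_n(f,\Lambda)}.
\]
Denote by $\Sym_k$ the symmetric group. A pair of positive integers $(\ell,m)$ is \emph{admissible} if some subgroup $\Gamma$ of $\Sym_{d_s}\times\Sym_{d_u}$ has a normal subgroup $\Gamma_0$ of order $m$ with $\Gamma/\Gamma_0$ cyclic of order $\ell$. In particular $\ell m$ divides $d_s!\,d_u!$.

\begin{theorem}\label{t.law}
Fix $r\in(1,\infty]$ and let $\Lambda$ be a basic piece of $f\in\diff^r(M)$. Then one of the following holds.
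\begin{enumerate}
\item[(i)] $s_n(f,\Lambda)\to0$.
\item[(ii)] There is an admissible pair $(\ell,m)$ such that $s_n(f,\Lambda)\to1/m$ along the multiples of $\ell$, and $s_n(f,\Lambda)\to0$ along the other integers. If $\ell m>1$, then some periodic point of $\Lambda$ has two eigenvalues, listed with multiplicity, whose quotient is a root of unity.
\end{enumerate}
Conversely, for all $d_s,d_u\geq1$ with $d_s+d_u=d$, case (i), and case (ii) with any admissible pair, are realized by horseshoes of $C^\infty$ diffeomorphisms of $M$.
\end{theorem}

Thus the averages of $s_n$ always converge, either to $0$ or to $1/|\Gamma|$. If no quotient of eigenvalues is a root of unity, then $s_n$ tends to $0$ or to $1$. In dimension three there are exactly four behaviours: $s_n$ tends to $0$, to $1/2$ or to $1$, or it tends to $1$ along even $n$ and to $0$ along odd $n$. The existence of a simple periodic point does not exclude case (i); see Example \ref{e.one}.

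For $g$ that is $C^1$-close to $f$, we write $\Lambda_g$ for the hyperbolic continuation of $\Lambda$.

\begin{theorem}\label{t.gen}
Fix $r\in(1,\infty]$ and let $\Lambda$ be a basic piece of $f\in\diff^r(M)$. There are a $C^1$-open neighborhood $\mathcal U(f)\subset\diff^r(M)$ of $f$ and a $C^r$-open and $C^r$-dense set $\mathcal R\subset\mathcal U(f)$ such that $s_n(g,\Lambda_g)\to1$ for every $g\in\mathcal R$. In particular, the simple periodic points of $g\in\mathcal R$ equidistribute to the measure of maximal entropy of $\Lambda_g$, and are dense in $\Lambda_g$.
\end{theorem}

\begin{remark}
A periodic point with a transverse homoclinic intersection belongs to a basic piece, and having a simple periodic point in a given open set is a $C^1$-open property. So Theorem \ref{t.gen} implies the main theorem of \cite{BM}; for $r=1$ one first approximates by smooth maps. For $r>1$ it also gives density of simple points on an open and dense set, where \cite{BM} has a residual one. Our proofs give no rate of convergence, and we do not know whether $\mathcal R$ can be taken $C^1$-open in $\diff^r(M)$.
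\end{remark}

In class $C^1$ the picture is different. Call a periodic point of $\Lambda_g$ \emph{rigid} if every bundle of the finest dominated splitting over $\Lambda_g$ is either a line, or a plane whose orientation is reversed by the derivative at the least period. Let $s_n^*(g,\Lambda_g)$ be the proportion of rigid points in $\per_n(g,\Lambda_g)$.

\begin{theorem}\label{t.c1}
Let $\Lambda$ be a basic piece of $f\in\diff^1(M)$ and let $J\subset\N$ be infinite. For $g$ in a residual subset of a neighborhood of $f$ in $\diff^1(M)$,
\[
\limsup_{n\in J}s_n(g,\Lambda_g)=1\quad\text{and}\quad\liminf_{n\in J}s_n(g,\Lambda_g)=\liminf_{n\in J}s^*_n(g,\Lambda_g).
\]
There are non-empty open subsets of $\diff^1(M)$ on which $s_n^*=0$ for all $n$. Hence Theorems \ref{t.law} and \ref{t.gen} are false for $r=1$, as one sees by taking $J=\{n!;\ n\geq1\}$.
\end{theorem}

\section{Notations and holonomies}\label{s.not}

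Let $\sigma:\Sigma\to\Sigma$ be a mixing one-step subshift of finite type with entropy $h>0$, and let $\mu$ be its measure of maximal entropy, which is a Markov measure. Two points are \emph{$k$-close} if $x_j=y_j$ for $|j|\le k$. We write $y\in W^s(x)$ if $x_j=y_j$ for all large $j$, and $y\in W^s_{loc}(x)$ if this holds for all $j\geq0$. Unstable sets are defined symmetrically.

A cocycle $A:\Sigma\to\GL_d(\R)$ is \emph{$(L,\beta)$-H\"older} if $\norm{A^{\pm1}}\le L$ and $\norm{A(x)-A(y)}\le Le^{-\beta k}$ whenever $x$ and $y$ are $k$-close. Its iterates are denoted by $A^n(x)$, $n\in\Z$.

A \emph{type} is a list of rational numbers $\lambda_1>\dots>\lambda_t$, together with positive integers $d_1,\dots,d_t$ of sum $d$. Given a type and $\beta$, put
\[
\kappa=\min\{\beta,\lambda_1-\lambda_2,\dots,\lambda_{t-1}-\lambda_t\},\qquad\eps=\kappa/100.
\]
A matrix is \emph{$\eta$-diagonal} if it has the form $\diag[D_1:\cdots:D_t]$, with $D_i\in\GL_{d_i}(\R)$ and $\norm{D_i^{\pm1}}\le e^{\pm\lambda_i+\eta}$. The first lemma is the usual persistence of dominated splittings.

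\begin{lemma}\label{l.diag}
There is $\delta_0>0$, depending only on the type and on $\beta$, with the following property. If $(D_j)_{j\in\Z}$ are $\eps$-diagonal and $\norm{B_j-D_j}\le\delta_0$ for all $j$, then there are matrices $U_j$ with $\norm{U_j^{\pm1}}\le2$ such that every $U_{j+1}^{-1}B_jU_j$ is $2\eps$-diagonal.
\end{lemma}
\begin{proof}
Write $Y=Y^{\rm d}+Y^{\rm o}$ for the decomposition of a matrix into diagonal and off-diagonal blocks. We look for $U_j=\Id+W_j$ with $W_j^{\rm d}=0$. Put $Y_j=(B_j-D_j)U_j$. The equation $B_jU_j=U_{j+1}(D_j+Y_j^{\rm d})$ is equivalent to
\[
W_{j+1}-D_jW_jD_j^{-1}=(Y_j^{\rm o}-W_{j+1}Y_j^{\rm d})D_j^{-1}.
\]
On each off-diagonal block, the maps $W\mapsto D_jWD_j^{-1}$, or else their inverses, contract by $e^{-\kappa+2\eps}$. So the left side is an isomorphism of the space of bounded off-diagonal sequences, with uniformly bounded inverse. On the unit ball, the right side has size and Lipschitz constant $O(\delta_0)$. The contraction principle gives a solution with $W_j=O(\delta_0)$ and $Y_j=O(\delta_0)$.
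\end{proof}

For $C\geq1$, let $R_C=R_C(A)$ be the set of $x\in\Sigma$ for which there are matrices $(Q_j)_{j\in\Z}$, called \emph{frames}, such that
\[
\norm{Q_j^{\pm1}}\le Ce^{2\eps|j|}\quad\text{and}\quad Q_{j+1}^{-1}A(\sigma^jx)Q_j\ \text{ is $2\eps$-diagonal.}
\]
The set $R_C$ is compact, and $\sigma^{\pm1}R_C\subset R_{Ce^{2\eps}}$. Points of $\bigcup_CR_C$ are called \emph{regular}. The matrix $Q_0$ sends the splitting $\R^{d_1}\times\dots\times\R^{d_t}$ to a splitting $\R^d=\bigoplus_iE_i(x)$. Its projections $P_i(x)$ satisfy, for all $n\in\Z$,
\begin{equation}\label{e.growth}
\norm{A^n(x)P_i(x)}\le C^2e^{\lambda_in+4\eps|n|},\qquad\norm{P_i(x)A^n(x)^{-1}}\le C^2e^{-\lambda_in+4\eps|n|}.
\end{equation}
Hence $E_i(x)$ is the set of vectors $v$ with $\norm{A^n(x)v}=O(e^{\lambda_in+4\eps|n|})$, $n\in\Z$. In particular the splitting is invariant and does not depend on the frames.

\begin{lemma}\label{l.hol}
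Let $A$ be $(L,\beta)$-H\"older. For regular points $x$ and $y\in W^s(x)$, the limit
\[
H^s_{x,y}=\lim_{n\to+\infty}\sum_iP_i(y)A^n(y)^{-1}A^n(x)P_i(x)
\]
exists and has the following properties.
\begin{enumerate}
\item[(a)] $H^s_{x,x}=\Id$, $H^s_{y,z}H^s_{x,y}=H^s_{x,z}$, $H^s_{x,y}E_i(x)=E_i(y)$ and $A(y)H^s_{x,y}=H^s_{\sigma x,\sigma y}A(x)$.
\item[(b)] If $x,y\in R_C$ agree on $[-k,\infty)$, $k\geq0$, then $\norm{H^s_{x,y}-\Id}\le cC^4e^{-\kappa k/3}$, where $c$ depends only on $L$, $\beta$ and the type.
\item[(c)] Suppose that $(L,\beta)$-H\"older cocycles $A_j$ converge uniformly to $A$, that $x^j,y^j\in R_C(A_j)$ agree from a fixed coordinate on, and that $x^j\to x$, $y^j\to y$. Then $x,y\in R_C(A)$, and the projections and the maps $H^s$ converge.
\end{enumerate}
The same holds for $y\in W^u(x)$ and the limit $H^u_{x,y}$ as $n\to-\infty$.
\end{lemma}
\begin{proof}
Let $x,y\in R_C$ and $G^n_{li}=P_l(y)A^n(y)^{-1}A^n(x)P_i(x)$. For every $n\in\Z$,
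\begin{equation}\label{e.tel}
G^{n+1}_{li}-G^n_{li}=P_l(y)A^{n+1}(y)^{-1}\big[A(\sigma^nx)-A(\sigma^ny)\big]A^n(x)P_i(x).
\end{equation}
Put $b_n=C^4e^{(\lambda_i-\lambda_l)n+8\eps|n|}$. By \eqref{e.growth}, $\norm{G^n_{li}}\le b_n$, and \eqref{e.tel} has norm at most $cb_n\norm{A(\sigma^nx)-A(\sigma^ny)}$. For $l=i$ this shows that the limit exists, and that the convergence is uniform in the situation of (c). Since sequences of frames have convergent subsequences, (c) follows.

In the situation of (b), the same bound gives $\norm{H^s_{x,y}-\sum_iG^0_{ii}}\le cC^4e^{-\beta k}$. For $l\neq i$, sum \eqref{e.tel} between $0$ and $n=\pm\lfloor k/2\rfloor$, with the sign for which $(\lambda_i-\lambda_l)n\le0$. This gives $\norm{G^0_{li}}\le cC^4e^{-\kappa k/3}$. As $\sum_{l,i}G^0_{li}=\Id$, we obtain (b).

The first and last identities in (a), and the inclusion $H^s_{x,y}E_i(x)\subset E_i(y)$, follow from the definition. By (b),
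\begin{equation}\label{e.toid}
\norm{H^s_{\sigma^nx,\sigma^ny}-\Id}=O(e^{(8\eps-\kappa/3)n})\qquad(n\to+\infty).
\end{equation}
So, for $v\in E_i(x)$, the vector $w=H^s_{x,y}v$ satisfies $\norm{A^n(y)w-A^n(x)v}=O(e^{(\lambda_i-\kappa/5)n})$. By \eqref{e.growth}, no other vector of $E_i(y)$ does. This characterization gives the composition rule, and hence invertibility.
\end{proof}

We call $H^s$ and $H^u$ \emph{holonomies}. A type \emph{fits} $A$ if the distinct Lyapunov exponents of $(A,\mu)$ have multiplicities $d_1,\dots,d_t$ and differ from $\lambda_1,\dots,\lambda_t$ by less than $\eps$. Every $A$ has such a type. For it, the Oseledets--Pesin reduction theorem \cite[Supplement, S.2]{KH} gives an invariant set $X_0$ of full measure and measurable maps $Q$ and $\rho$ on $X_0$ such that
\begin{equation}\label{e.pesin}
\norm{Q^{\pm1}}\le\rho,\qquad\rho\circ\sigma^{\pm1}\le e^\eps\rho,\qquad D(x):=Q(\sigma x)^{-1}A(x)Q(x)\ \text{ is $\eps$-diagonal.}
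\end{equation}
The points of $X_0$ are regular, and there the $E_i(x)$ are the Oseledets spaces.

\section{Reduction to a linear cocycle}\label{s.red}

Let $\Lambda$ be a basic piece of $f$, and let $\Lambda^1$ be one of its $\tau$ mixing components. We use the following standard facts \cite{Bo71,Bo75,KH}.

\begin{enumerate}
\item[1.] A Markov partition of small diameter gives a finite-to-one semiconjugacy $\pi:\Sigma\to\Lambda^1$ between a mixing subshift and $f^\tau$. For $g$ in a $C^1$-open neighborhood $\mathcal U(f)$, composing with the conjugacy gives $\pi_g:\Sigma\to\Lambda^1_g$. The point $\pi_g(x)$ is the only one whose $g$-orbit shadows the $f$-orbit of $\pi(x)$. The maps $\pi_g$ are uniformly H\"older and depend continuously on $g$.

\item[2.] Trivialize $TM$ near each rectangle, and let $A_g(x)$ be the matrix of $dg^\tau(\pi_g(x))$ in the trivializations given by $x_0$ and $x_1$. It depends continuously on $g$ in the uniform norm. For $g\in\mathcal U(f)$ of class $C^r$, $r>1$, the cocycle $A_g$ is $(L,\beta)$-H\"older, where $\beta$ is independent of $g$, and $L$ is locally bounded in the $C^r$ topology. Each Oseledets space of $A_g$ is contained in the stable bundle or in the unstable bundle.

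\item[3.] The boundary of the partition is closed and has zero measure for the measure of maximal entropy. A periodic point outside it has a unique preimage in $\Sigma$. The periodic points of $\Sigma$ and of $\Lambda^1_g$ equidistribute to the measures of maximal entropy. Hence $\pi_g$ matches the points of period $n$ bijectively, apart from a proportion that tends to zero on both sides.
\end{enumerate}

For a cocycle $A$, let $s_n(A)$ be the proportion of the points $q\in\fix(\sigma^n)$ for which $A^n(q)$ has real and simple spectrum; we call these points simple too. The $\tau$ components of $\Lambda_g$ have the same periodic data, so
\begin{equation}\label{e.red}
s_n(g,\Lambda_g)-s_n(A_g)\to0.
\end{equation}
The next proposition contains all that we need about cocycles.

\begin{proposition}\label{p.main}
Let $A$ be a H\"older cocycle, and fix a type that fits $A$.
\begin{enumerate}
\item[(a)] Either $s_n(A)\to0$, or there are groups $\Gamma_0\lhd\Gamma\le\Sym_{d_1}\times\dots\times\Sym_{d_t}$, with $|\Gamma_0|=m$ and $\Gamma/\Gamma_0$ cyclic of order $\ell$, such that $s_n(A)\to1/m$ along the multiples of $\ell$ and $s_n(A)\to0$ along the other integers. If $\Gamma$ is not trivial, then some $A^n(q)$, $q\in\fix(\sigma^n)$, has two eigenvalues whose quotient is a root of unity.
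\item[(b)] If $d_i=1$ for all $i$, then $s_n(A)\to1$.
\item[(c)] For each $i$ there are regular points $q=\sigma^nq$ and $z\neq q$, which differ in finitely many coordinates, and a probability on $\PP E_i(q)$ which is invariant under both $A^n(q)$ and $H^s_{z,q}H^u_{q,z}$.
\end{enumerate}
\end{proposition}

\section{Proof of the results}\label{s.proofs}

\paragraph{Proof of Theorem \ref{t.law}:} The alternative follows from \eqref{e.red} and Proposition \ref{p.main}(a), since $\prod_i\Sym_{d_i}$ is contained in $\Sym_{d_u}\times\Sym_{d_s}$.

For the converse we use the disc theorem \cite{Pa}: an orientation preserving smooth embedding into $\R^d$ of a neighborhood of finitely many disjoint compact convex sets agrees, near these sets, with a compactly supported diffeomorphism. Through a chart, this gives a diffeomorphism of $M$. Take finitely many matrices $T_a=\diag[T_a^s:T_a^u]$ of positive determinant, at least two, with blocks of sizes $d_s$ and $d_u$. After replacing the blocks by $cT^s_a$ and $c^{-1}T^u_a$, with $c>0$ small, we can realize the $T_a$ as the linear parts of the branches of an affine horseshoe conjugate to a full shift.

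Scalar blocks give a horseshoe without simple points, because $d\geq3$. Now let $\Gamma_0\lhd\Gamma$ define an admissible pair, and let $\gamma\Gamma_0$ generate $\Gamma/\Gamma_0$. Use the alphabet $\gamma\Gamma_0\times\{1,2\}^d$. To the letter $(\alpha,v)$ associate the permutation matrix of $\alpha$ times $\diag[\pm v_1:v_2:\cdots:v_d]$, with the sign that makes the determinant positive.

For a uniformly random word of length $n$, the permutation part of the product is uniformly distributed on $\gamma^n\Gamma_0$. It is therefore trivial with probability $1/m$ if $\ell$ divides $n$, and never trivial otherwise. A non-trivial cycle gives eigenvalues of equal modulus. If the permutation part is trivial, the product is diagonal. Given the permutations in the word, the base $2$ logarithms of the absolute values of its entries are, before rescaling, independent binomial variables with $n$ trials. They are distinct with probability tending to $1$. So we are in case (ii) with the pair $(\ell,m)$.\qed

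\begin{example}\label{e.one}
In dimension four there is a $C^\infty$ horseshoe with exactly one simple periodic point.
\end{example}
\begin{proof}
Consider the planar horseshoe map $\varphi$ given by $(x/3,3y)$ near $\Pi_0=[0,1]\times[0,1/3]$, and by $((x+2)/3,3y-2)$ near $\Pi_1=[0,1]\times[2/3,1]$. Near $\Pi_0$ put $B(z)=\diag[1/3:3]$. Near $\Pi_1$, where $z$ and $\varphi(z)$ do not vanish, choose a smooth $B(z)$ of determinant $1$ with $B(z)z=\varphi(z)$. This identity then holds on both rectangles.

For small $c>0$, the map $(z,w)\mapsto(\varphi(z),cB(z)w)$, $w\in\R^2$, has a horseshoe in $\{w=0\}$, and we extend it by the disc theorem. The origin has eigenvalues $3,\,1/3,\,3c,\,c/3$, so it is simple. If $\varphi^n(z)=z\neq0$, then $B^n(z)z=z$ and $\det B^n(z)=1$. So $c^n$ is a double eigenvalue at $(z,0)$.
\end{proof}

A different example of an isolated exponent, for continuous cocycles, is due to Bochi \cite{Boc}.

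\paragraph{Proof of Theorem \ref{t.gen}:} Fix a type, an index $i$ with $d_i\geq2$, an integer $C$, a point $q=\sigma^nq$, and a point $z\neq q$ that differs from $q$ in finitely many coordinates. There are countably many such choices. Let $\mathcal Z$ be the set of $g\in\mathcal U(f)$ such that $q,z\in R_C(A_g)$ and the maps $A^n_g(q)$ and $\Psi_g=H^s_{z,q}H^u_{q,z}$ preserve a common probability on $\PP E_i(q)$. By Lemma \ref{l.hol}(c), $\mathcal Z$ is closed in the $C^r$ topology.

\subparagraph{Claim:} The set $\mathcal Z$ has empty interior.

Suppose that $g$ is an interior point. We use perturbations $g'=\Phi\circ g$, where $\Phi$ is $C^\infty$-close to the identity, is supported in a small ball around a point $\zeta$, fixes $\zeta$, and has there any prescribed derivative $U$ near the identity. An orbit that meets the ball only at $\zeta$ is unchanged, and keeps its coding.

First take $\zeta=\pi_g(q)$. We may thus assume that the eigenvalues of $A^n_g(q)$ have distinct moduli, apart from complex conjugate pairs, whose arguments are not in $\pi\mathbb Q$. Then $E_i(q)$ is a direct sum of invariant lines and planes, and the projectivization of each of them carries a unique invariant probability. Call these $\omega_1,\dots,\omega_p$. By Poincar\'e recurrence, every invariant probability on $\PP E_i(q)$ is a convex combination of them.

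A linear map that preserves such a combination sends some $\omega_j$ to some $\omega_{j'}$. The maps that do so form a finite union $\mathcal N$ of cosets of the stabilizers of the $\omega_j$. Since $d_i\geq2$, the identity component of $\GL(E_i(q))$ preserves no probability. Hence $\mathcal N$ is closed and nowhere dense.

Next take $\zeta=\pi_g(z)$. This point is not periodic, because $\pi_g$ is finite-to-one, and its orbit accumulates only on that of $\pi_g(q)$. So a small ball meets the two orbits only at $\zeta$. Choose $U$ preserving every $E_l(z)$. Along the orbits of $q$ and $z$, the only change in the cocycle is that $A_{g'}(\sigma^{-1}z)=UA_g(\sigma^{-1}z)$. The splittings at $q$ and $z$ are determined by growth rates, so they do not change. The formulas for the holonomies give
\[
\Psi_{g'}=H^s_{z,q}\,U\,H^u_{q,z},
\]
with the holonomies of $A_g$ on the right. For suitable $U$ arbitrarily near the identity, the restriction of $\Psi_{g'}$ to $E_i(q)$ lies outside $\mathcal N$. Then $g'\notin\mathcal Z$, a contradiction. The claim is proved.

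\medskip
By Proposition \ref{p.main}(c), if $(A_g,\mu)$ has a multiple Lyapunov exponent, then $g$ belongs to one of the sets $\mathcal Z$. So the exponents are simple for a residual set of $g$. The sum of the $a$ largest exponents equals $\inf_n\frac1n\int\log\norm{\wedge^aA_g^n}\,d\mu$, which is upper semicontinuous in $g$. Hence the exponents are continuous at a residual set of $g$. A diffeomorphism in both residual sets has a neighborhood in which the exponents are simple.

The union $\mathcal R$ of these neighborhoods is open and dense. On it $s_n(g,\Lambda_g)\to1$, by Proposition \ref{p.main}(b) and \eqref{e.red}. The last assertion follows from the equidistribution of all periodic points.\qed

\paragraph{Proof of Theorem \ref{t.c1}:} For each $j$, the set of $g$ with $s_n(g,\Lambda_g)>1-1/j$ for some $n\in J$, $n\geq j$, is $C^1$-open. It is dense by Theorem \ref{t.gen} and the density of smooth diffeomorphisms. This gives the upper limit.

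For generic $g$, no periodic point of $\Lambda_g$ has two opposite eigenvalues. Rigid points are then simple, so $s_n\geq s_n^*$. For the other inequality, let $c$ be rational and $j\in\N$. Let $\mathcal O_{c,j}$ be the open set of $g$ such that, for some $n\in J$ with $n\geq j$, the proportion of points of $\per_n(g,\Lambda_g)$ whose eigenvalues at the least period are all real is less than $c$. A generic $g$ lies in the boundary of none of these sets. So it suffices to show that $g\in\overline{\mathcal O_{c,j}}$ whenever $c>\liminf_{n\in J}s_n^*(g,\Lambda_g)$.

We use the theorem of Bonatti, Gourmelon and Vivier \cite{BGV} (see also \cite{BB}). Given $\delta>0$, a dimension and a bound for the matrices and their inverses, there is $l$ such that a cocycle over a periodic orbit of large period either has an $l$-dominated splitting, or has a $\delta$-perturbation whose eigenvalues at the period all have the same modulus.

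The bundles of the finest dominated splitting have no dominated splitting, and $l$-domination passes to limits. So there is $\eta>0$ such that the theorem gives the perturbation on each of these bundles, along every periodic orbit that is $\eta$-dense in $\Lambda_g$. If the orbit is not rigid, apply it to a bundle of dimension at least three, or to a plane whose orientation is preserved. We obtain a non-real eigenvalue or a double real eigenvalue. In the second case a further small perturbation gives a non-real one.

By equidistribution, the proportion of points of $\per_n(g,\Lambda_g)$ with $\eta$-dense orbit tends to $1$. Choose a large $n\in J$ for which the points that are rigid, or whose orbit is not $\eta$-dense, have proportion less than $c$. Franks' lemma \cite{Fr} realizes the perturbations on all the remaining orbits at once, by a diffeomorphism whose $C^1$ distance to $g$ tends to zero with $\delta$, independently of the number of orbits. This diffeomorphism lies in $\mathcal O_{c,j}$.

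Finally, take an affine horseshoe with $d_s=2$ whose stable blocks have positive determinant, one of them with non-real eigenvalues. For all nearby $g$, the stable bundle has no dominated splitting and has an invariant orientation. So $s_n^*=0$.\qed

\section{Proof of Proposition \ref{p.main}}\label{s.prop}

We keep the notation of \eqref{e.pesin}. A subset of $\Sigma$ is \emph{saturated} if it is invariant under the shift, and under replacing a finite subword by another word, of any length, whenever the result lies in $\Sigma$. There are countably many such operations, and they preserve null sets because $\mu$ is Markov. So every set of full measure contains a saturated set of full measure.

A \emph{block} is a compact set $K\subset X_0$ on which $Q$ is continuous and $\rho$ is bounded by some $C$. By Lusin's theorem there are blocks of measure arbitrarily close to $1$. Given a block $K$ and an integer $k$, a \emph{return} is a pair $(x,n)$ with $n>k$ such that $x$ and $\sigma^nx$ belong to $K$ and are $k$-close. We then write $x=x^-.\,wx^+$, where the dot precedes the coordinate $0$ and $w=x_0\cdots x_{n-1}$ is the \emph{word} of the return. Let $q(x)\in\fix(\sigma^n)$ be the periodic repetition of $w$.

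\begin{lemma}\label{l.splice}
Given a block $K$, the following holds for all large $k$. Let $(x,n)$ be a return, and let $w_1,\dots,w_p$ be words of returns $(x',n')$ with $x'$ $k$-close to $x$. Then, for $0\le a\le p$,
\[
y=x^-w_1\cdots w_a\,.\,w_{a+1}\cdots w_p\,x^+\in R_{2C}.
\]
In particular $q(x)\in R_{2C}$.
\end{lemma}
\begin{proof}
The two tails and the words divide $\Z$ into intervals $I=[b,b')$, and $0$ is an endpoint of one of them. For each $I$ there is a point $x^I$, a shift of $x$ or of one of the $x'$, which agrees with $y$ on $[b-k,b'+k]$ and whose orbit is in $K$ at the finite endpoints of $I$.

For $j\in I$, let $\theta_j\le|j|$ be the distance from $j$ to these endpoints, and put $\tilde Q_j=Q(\sigma^jx^I)$. Then $\norm{\tilde Q_j^{\pm1}}\le Ce^{\eps\theta_j}$, and $\sigma^jy$ is $(k+\theta_j)$-close to $\sigma^jx^I$. Hence
\[
\norm{Q(\sigma^{j+1}x^I)^{-1}A(\sigma^jy)\tilde Q_j-D(\sigma^jx^I)}\le C^2e^{\eps(2\theta_j+1)}Le^{-\beta(k+\theta_j)}\le C^2Le^{\eps-\beta k}.
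\]
The matrices $Q(\sigma^{j+1}x^I)$ and $\tilde Q_{j+1}$ are equal unless $j+1=b'$. In that case they are values of $Q$ at two $k$-close points of $K$. So, for large $k$, Lemma \ref{l.diag} applies to $B_j=\tilde Q_{j+1}^{-1}A(\sigma^jy)\tilde Q_j$, and the matrices $\tilde Q_jU_j$ are frames for $y$. The last assertion follows because $R_{2C}$ is closed.
\end{proof}

Having eigenvalues of equal modulus is not an open property, so an approximate formula for $A^n(q(x))$ would not be enough. The next lemma gives an exact one.

\begin{lemma}\label{l.close}
Given a block $K$ and $\delta>0$, the following holds for all large $k$. For every return $(x,n)$ there is $\Theta$, with $\norm{\Theta-\Id}\le\delta$, such that $A^n(q(x))$ is conjugate to $\Theta A^n(x)$. Moreover, $\Theta$ is a limit of compositions of holonomies along paths from $\sigma^nx$ to $x$, whose vertices belong to every saturated set containing $x$.
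\end{lemma}
\begin{proof}
The points $z^{a,b}=x^-w^a.\,w^bx^+$, $a+b\geq1$, belong to $R_{2C}$ and to every saturated set containing $x$, and they are $k$-close to $x$. Changing $a$ moves such a point in its local stable set, and changing $b$ moves it in its local unstable set. Also $x=z^{0,1}$ and $\sigma^nz^{a,b}=z^{a+1,b-1}$ for $b\geq1$. For $j\geq2$, consider the compositions of holonomies along the following paths:
\begin{align*}
S_j&:\quad z^{j,j}\to z^{0,j}\to z^{0,1}=x,\\
S'_j&:\quad z^{j+1,j-1}\to z^{1,j-1}\to z^{1,0}=\sigma^nx,\\
T_j&:\quad z^{j+1,j-1}\to z^{j,j-1}\to z^{j,j}.
\end{align*}
The second path is the image of the first by $\sigma^n$, so $A^n(x)S_j=S'_jA^n(z^{j,j})$. Putting $\Theta_j=S_jT_j(S_j')^{-1}$, we get
\[
\Theta_jA^n(x)=S_j\,T_jA^n(z^{j,j})\,S_j^{-1}.
\]
By Lemma \ref{l.hol}(b), all the holonomies involved are close to the identity when $k$ is large. The vertices of the third path converge to $q(x)$ as $j\to\infty$, so $T_j\to\Id$. Now pass to a subsequence along which $S_j$ and $S_j'$ converge.
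\end{proof}

Let $\mathcal B(x)$ be the manifold of complete flags $F=(F_1\subset\dots\subset F_d)$ of $\R^d$ which contain all the spaces $E_1(x)\oplus\dots\oplus E_i(x)$. It is the product of the flag manifolds of the $E_i(x)$. Both $A$ and the holonomies act on this bundle.

\begin{lemma}\label{l.inv}
Let $(\omega_x)$ be a measurable family of probabilities on $\mathcal B(x)$ with $A(x)_*\omega_x=\omega_{\sigma x}$ almost everywhere. Then $(\omega_x)$ is invariant under $A$, $H^s$ and $H^u$ on a saturated set of full measure.
\end{lemma}
\begin{proof}
We use Ledrappier's theorem \cite{Le} (see also \cite{AV}). Let $B$ be a measurable cocycle over $(\sigma,\mu)$ that depends only on $(x_j)_{j\geq0}$, has $\log\norm{B^{\pm1}}$ integrable, and has all its exponents equal. Then every $B$-invariant measurable family of probabilities on projective space coincides almost everywhere with a family that depends only on $(x_j)_{j\geq0}$. Since our holonomies need not be bounded, the point is to obtain the integrability. We treat $H^s$, the other case being symmetric, and we fix $i$.

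\subparagraph{Claim:} For $x\in X_0$, the norms of $H^s_{y,x}|_{E_i(y)}$ are bounded as $y$ ranges over $W^s_{loc}(x)\cap X_0$.

Indeed, $Q(\sigma^{j+1}x)^{-1}A(\sigma^jy)Q(\sigma^jx)$ is $\delta_0$-close to $D(\sigma^jx)$ for all $j\geq j_0$, where $j_0$ depends only on $x$. Apply Lemma \ref{l.diag} to these matrices, completed by $D(\sigma^jx)$ for $j<j_0$. In the coordinates $Q(\sigma^jx)U_j$, $j\geq j_0$, the cocycle along the orbit of $y$ is $2\eps$-diagonal. A vector $v\in E_i(y)$ grows at rate at most $\lambda_i+4\eps$, so its iterates have no component in the first $i-1$ blocks. Therefore $\norm{A^n(y)v}\le c(x)e^{(\lambda_i+3\eps)n}\norm v$ for all $n\geq0$. Summing \eqref{e.tel}, with $x$ and $y$ exchanged, proves the claim.

\medskip
Restrict all maps to the bundle $E_i$, with the Euclidean metric induced from $\R^d$. Let $\mu^s_x$ be the conditional measure of $\mu$ on $W^s_{loc}(x)$. By the claim,
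\[
V(x)=\int H^s_{y,x}(H^s_{y,x})^*\,d\mu^s_x(y)
\]
is a positive definite operator on $E_i(x)$, for almost every $x$. It satisfies $V(y)=H^s_{x,y}V(x)(H^s_{x,y})^*$ on local stable sets. Since $\sigma_*\mu^s_x\le c\,\mu^s_{\sigma x}$ and $\norm A\le L$, equivariance of the holonomies gives
\[
A(x)V(x)A(x)^*\le cL^2\,V(\sigma x).
\]
Choose measurable isomorphisms $\Phi(x):\R^{d_i}\to E_i(x)$ with $\Phi\Phi^*=V$ and $\Phi(y)=H^s_{x,y}\Phi(x)$ on local stable sets. To do so, fix one typical past for each symbol, choose $\Phi$ at the points with these pasts, and transport it by $H^s$. Then $B_i(x)=\Phi(\sigma x)^{-1}A(x)\Phi(x)$ is bounded and depends only on $(x_j)_{j\geq0}$.

The function $\log|\det B_i|$ is bounded above. Its Birkhoff averages have a finite limit along the returns to a set where $\Phi^{\pm1}$ is bounded. By the ergodic theorem it is integrable, and hence so are $\log\norm{B_i^{\pm1}}$. The same returns show that $B_i$ has a single exponent, as $A|_{E_i}$ does.

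Thus $B=\bigotimes_i\bigotimes_{a=1}^{d_i}\wedge^aB_i$ satisfies the hypotheses of Ledrappier's theorem. The product of the flag manifolds embeds equivariantly in the corresponding projective space. So $(\omega_x)$ is invariant under local stable holonomies on a set of full measure. On an invariant subset, equivariance extends this to all stable holonomies.
\end{proof}

The last lemma is a variant of the tightness results of Aaronson and Weiss \cite{AW}. We write $\psi^{(n)}$ for Birkhoff sums.

\begin{lemma}\label{l.spread}
Let $T$ be an invertible mixing transformation of a probability space $(Y,\nu)$, and let $\psi$ be a bounded measurable function. If $\nu\{|\psi^{(n)}|\le1\}$ does not tend to $0$, then $\psi=u\circ T-u$ for some measurable $u$.
\end{lemma}
\begin{proof}
Passing to the factor generated by $\psi$, we may assume that $Y$ is a compact metric space, $T$ is a homeomorphism and $\psi$ is continuous. The laws of $(x,T^nx,\psi^{(n)}(x))$ are invariant under
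\[
(x,y,s)\mapsto(Tx,Ty,s+\psi(y)-\psi(x)).
\]
By hypothesis they have a non-zero vague limit point $\xi$, which is finite and invariant. By mixing, the projection of $\xi$ to $Y^2$ is at most $\nu\times\nu$. By ergodicity it is a multiple of $\nu\times\nu$. The least median $v(x,y)$ of the conditional measure of $\xi$ on $\R$ then satisfies
\[
v(Tx,Ty)-v(x,y)=\psi(y)-\psi(x).
\]
So $v(x,y)+v(y,z)+v(z,x)$ is invariant under $T\times T\times T$, and hence constant. Fixing a typical $z$, we see that $v(x,y)=u(y)+u'(x)$ for measurable $u$ and $u'$. Substituting and separating the variables gives $\psi=u\circ T-u+c$ for a constant $c$. The hypothesis forces $c=0$.
\end{proof}

\paragraph{Counting by returns:} Fix a block $K$ and a large $k$. Let $\Delta$ range over the cylinders on the coordinates $[-k,k]$, and for $n>k$ put
\[
\nu_n=\sum_\Delta\frac1{\mu(\Delta)}\,\mu|_{\Delta\cap\sigma^{-n}\Delta}.
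\]
Note that $\nu_n\le c_k\,\mu$, with $c_k$ independent of $n$. The support of $\nu_n$ is the disjoint union, over $q\in\fix(\sigma^n)$, of the cylinders $\{x;\ x_j=q_j\text{ for }-k\le j\le n+k\}$. On each of them we set $q(x)=q$.

The $\mu$-measure of a word $a_0\cdots a_p$ is $e^{-hp}$ times a factor that depends only on $a_0$ and $a_p$. So each of these cylinders has $\nu_n$-measure exactly $e^{-hn}$. Let $K_n$ be the set of $x$ such that $(x,n)$ is a return. By mixing and the Cauchy--Schwarz inequality,
\begin{equation}\label{e.count}
\nu_n(\Sigma)\to1,\qquad\nu_n(K_n)\to\vartheta:=\sum_\Delta\frac{\mu(K\cap\Delta)^2}{\mu(\Delta)}\geq\mu(K)^2.
\end{equation}
Consequently
\begin{equation}\label{e.sn}
\limsup_{n\to\infty}\big|s_n(A)-\nu_n\{x\in K_n;\ q(x)\text{ is simple}\}\big|\le1-\mu(K)^2.
\end{equation}

The map $\hat\sigma(x,F)=(\sigma x,A(x)F)$ acts on the bundle $\mathcal B$, whose fibers are compact. By the usual averaging argument it has an ergodic invariant probability $\hat\mu$ projecting to $\mu$. Let $(\omega_x)$ be the conditional measures of $\hat\mu$, and let $X\subset X_0$ be a saturated set given by Lemma \ref{l.inv}. We shall shrink $X$ by null sets when needed, keeping it saturated.

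\paragraph{Proof of item (b):} For every return, $q=q(x)$ is regular. If all $d_i=1$, the $E_i(q)$ are eigenlines of $A^n(q)$. By \eqref{e.growth}, the logarithms of the moduli of the eigenvalues are within $4\eps n$ of the numbers $\lambda_in$. So $q$ is simple. Now use \eqref{e.count} and \eqref{e.sn}, and let $\mu(K)\to1$.\qed

\paragraph{Proof of item (c):} Sending a flag to its first line in $E_i(x)$, we obtain from $(\omega_x)$ probabilities $\omega'_x$ on $\PP E_i(x)$, invariant on $X$ under $A$ and the holonomies. By \eqref{e.count}, for large $n$ there are returns $(x,n)$ and $(x',n)$, with $x\in X$ and $x'$ $k$-close to $x$, whose words $w$ and $w'$ are different. The points
\[
q_j=x^-w^j.\,w\,w^{j-1}x^+\quad\text{and}\quad z_j=x^-w^j.\,w'w^{j-1}x^+
\]
belong to $X\cap R_{2C}$, and differ only on $[0,n)$. The measure $\omega'_{q_j}$ is invariant under $H^s_{z_j,q_j}H^u_{q_j,z_j}$. It is also invariant under $T_jA^n(q_j)$, where $T_j\to\Id$ is as in the proof of Lemma \ref{l.close}. Let $q=\lim q_j$ and $z=\lim z_j$. By Lemma \ref{l.hol}(c), any limit point of the measures $\omega'_{q_j}$ has the required properties.\qed

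\paragraph{Proof of item (a):} Assume that $\limsup s_n(A)>0$. By \eqref{e.sn}, there are $K$, $k$, $n$ and a set $\Omega\subset K_n$ of positive $\mu$-measure such that $q(x)$ is simple for all $x\in\Omega$. For a return $(x,n)$ with $x\in X$, write $G_x=\Theta A^n(x)$, with $\Theta$ given by Lemma \ref{l.close}. Then $\Theta_*\omega_{\sigma^nx}=\omega_x$, so $G_x$ preserves $\omega_x$.

\subparagraph{Step 1: a finite covering.} Given a basis $e_1,\dots,e_d$ and $\alpha\in\Sym_d$, let $F^\alpha$ be the \emph{coordinate flag} with $F^\alpha_a=\operatorname{span}(e_{\alpha(1)},\dots,e_{\alpha(a)})$. Under iteration of a matrix with real and simple spectrum, every flag converges to a coordinate flag of an eigenbasis. So, for $x\in\Omega\cap X$, the measure $\omega_x$ is carried by the coordinate flags of some basis. This property is invariant, and therefore holds almost everywhere.

By ergodicity of $\hat\mu$, the function $\omega_x(\{F\})$ is constant. So $\omega_x$ is uniform on a set $\mathcal F(x)$ of $N$ coordinate flags of some basis, with $N$ independent of $x$. We note for later use that
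\begin{equation}\label{e.fix}
\text{if $q(x)$ is simple, then $G_x$ fixes every flag of $\mathcal F(x)$.}
\end{equation}

\subparagraph{Step 2: the group $\Gamma$.} The numbers $\dim(F^\alpha_a\cap F^{\alpha'}_b)$ determine the permutation $\alpha^{-1}\alpha'$. So this \emph{relative position} of two flags does not depend on the basis, and is preserved by linear isomorphisms. For flags of $\mathcal B(x)$ it lies in $\prod_i\Sym_{d_i}$.

Write $\mathcal F(x)=\{F^\alpha;\ \alpha\in\mathcal A\}$. The set $\alpha^{-1}\mathcal A$ of the positions of the flags of $\mathcal F(x)$ relative to $F^\alpha$ is a $\hat\sigma$-invariant function of $(x,F^\alpha)$. By ergodicity it is a constant set $\Gamma$, which contains the identity. Thus $\mathcal A=\alpha\Gamma$ for every $\alpha\in\mathcal A$. If $\gamma\in\Gamma$, then $\alpha\gamma\in\mathcal A$, and so $\gamma\Gamma=\Gamma$. Hence $\Gamma$ is a subgroup of $\prod_i\Sym_{d_i}$, of order $N$. Its action $F^\alpha\mapsto F^{\alpha\gamma}$ is simply transitive on $\mathcal F(x)$, preserves $\hat\mu$ and commutes with $\hat\sigma$.

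\subparagraph{Step 3: the period $\ell$.} The system $(\sigma,\mu)$ is a $K$-system. By Pinsker's theorem, it is independent of the Pinsker factor of $(\hat\sigma,\hat\mu)$; see \cite{Gl} for this and for the Rokhlin--Sinai theorem used below. So a set $Y$ of the Pinsker algebra meets almost every $\mathcal F(x)$ in exactly $N\hat\mu(Y)$ points. This algebra is therefore finite, and by ergodicity its atoms $Y_0,\dots,Y_{\ell-1}$ are cyclically permuted. On each atom $\hat\sigma^\ell$ has trivial Pinsker algebra, so it is mixing.

The group $\Gamma$ permutes the atoms and commutes with their cyclic permutation. This gives a homomorphism $\Gamma\to\Z/\ell\Z$, which is onto because $\Gamma$ is transitive on fibers. Its kernel $\Gamma_0$ has order $m=N/\ell$.

\subparagraph{Step 4: the moduli of the eigenvalues separate.} For a matrix $B$ and a flag $F$, let $\chi_a(B,F)$ be the logarithm of the norm of the induced map $F_a/F_{a-1}\to BF_a/BF_{a-1}$. These functions are continuous, and $\chi_a(B'B,F)=\chi_a(B',BF)+\chi_a(B,F)$. If $BF=F$, then $B$ has real eigenvalues, of moduli $e^{\chi_a(B,F)}$. Fix $a\neq b$, put $\chi=\chi_a-\chi_b$, and let $\psi_{ab}(x,F)=\chi(A(x),F)$. We claim that $\psi_{ab}$ is not a measurable coboundary for $(\hat\sigma,\hat\mu)$.

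Suppose that $\psi_{ab}=u\circ\hat\sigma-u$. By Lusin's theorem there is a set $K'$, with $\mu(K')>1/2$, such that $u$ is uniformly continuous on $\{(x,F);\ x\in K',\,F\in\mathcal F(x)\}$. Shrink $X$ so that the equation holds over $X$, and so that its points visit $K'$ with frequency $\mu(K')$ in both time directions. For $x,y\in X$ with $y\in W^s(x)$, and $F\in\mathcal F(x)$, consider
\[
u(y,H^s_{x,y}F)-u(x,F)-\chi(H^s_{x,y},F).
\]
By equivariance, this number does not change when $(x,y,F)$ is replaced by $(\sigma x,\sigma y,A(x)F)$. By \eqref{e.toid}, it tends to zero along the infinitely many times at which both orbits are in $K'$. So it vanishes, and the same holds for $H^u$.

Now take $x\in\Omega\cap X$ and $F\in\mathcal F(x)$, and put $F'=A^n(x)F$. Let $\Theta_j\to\Theta$ be the compositions of holonomies given by Lemma \ref{l.close}. The flags $\Theta_jF'$ belong to the finite set $\mathcal F(x)$, and converge to $F$ by \eqref{e.fix}. So they equal $F$ for large $j$, and then
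\[
\chi(\Theta_j,F')=u(x,F)-u(\sigma^nx,F')=-\chi(A^n(x),F).
\]
In the limit, $\chi(G_x,F)=0$. Thus $G_x$ has two eigenvalues of the same modulus, which contradicts $x\in\Omega$. This proves the claim.

It follows that $\psi_{ab}^{(\ell)}$ is not a coboundary for $\hat\sigma^\ell$ on $Y_0$, since a solution $u$ would extend to all the atoms by $u\circ\hat\sigma^j=u+\psi_{ab}^{(j)}$. Lemma \ref{l.spread} then gives
\begin{equation}\label{e.spread}
\hat\mu\big(Y_0\cap\{|\psi_{ab}^{(n)}|\le1\}\big)\to0\quad\text{along the multiples of }\ell.
\end{equation}

\subparagraph{Step 5: the count.} Enumerate $\mathcal F(x)=\{F^1(x),\dots,F^N(x)\}$ measurably, with $(x,F^1(x))\in Y_0$. Take a new block $K\subset X$, of measure close to $1$, on which all the $F^j$ are continuous. On $K$ they stay at a definite distance from each other. We know that $\Theta$ sends $\mathcal F(\sigma^nx)$ to $\mathcal F(x)$. So, choosing $\delta$ small and $k$ large in Lemma \ref{l.close}, we have for every return
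\[
\Theta F^1(\sigma^nx)=F^1(x)\quad\text{and}\quad|\chi_a(\Theta,\cdot)|\le1/2\ \text{ for all }a.
\]
Hence $G_x$ fixes $F^1(x)$ exactly when $x$ belongs to
\[
K'_n=\{x\in K_n;\ A^n(x)F^1(x)=F^1(\sigma^nx)\}.
\]
Let $\hat K_\Delta\subset Y_0$ be the graph of $F^1$ over $K\cap\Delta$. It has measure $\mu(K\cap\Delta)/N$, and
\[
\nu_n(K'_n)=\sum_\Delta\frac N{\mu(\Delta)}\,\hat\mu\big(\hat K_\Delta\cap\hat\sigma^{-n}\hat K_\Delta\big).
\]
This is zero if $\ell$ does not divide $n$. Along the multiples of $\ell$ it tends to $\ell\vartheta/N=\vartheta/m$, by mixing on $Y_0$.

If $x\in K_n$ and $q(x)$ is simple, then $x\in K'_n$ by \eqref{e.fix}. Conversely, if $x\in K'_n$, then $G_x$ has real eigenvalues. Their moduli are distinct unless $|\psi^{(n)}_{ab}(x,F^1(x))|\le1$ for some $a\neq b$. By \eqref{e.spread} and the bound $\nu_n\le c_k\mu$, the set of these exceptional $x\in K_n'$ has $\nu_n$-measure tending to zero. Therefore
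\[
\nu_n\{x\in K_n;\ q(x)\text{ is simple}\}=\nu_n(K'_n)+o(1).
\]
Use \eqref{e.sn} and let $\mu(K)\to1$, so that $\vartheta\to1$. We conclude that $s_n(A)\to1/m$ along the multiples of $\ell$, and $s_n(A)\to0$ along the other integers.

Finally, suppose that $N>1$. The limits above show that there are $n$ and $x\in K_n\setminus K'_n$. Then $G_x$ permutes $\mathcal F(x)$ non-trivially, while $G_x^{N!}$ fixes all its flags and so has real eigenvalues. If these eigenvalues were distinct, $G_x$ would preserve the eigenlines of $G_x^{N!}$, and would fix those flags too. So two eigenvalues of $G_x$, and hence of $A^n(q(x))$, have the same $N!$-th power.\qed

\end{document}
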